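\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Cyclides and twistor lines]
{Cyclides and smooth surfaces with $d^2/2$ twistor lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twistor lines are the fibers of the projection $\CP_3\to S^4$.
The known smooth surfaces of large degree $d$ carry about $d^2/6$ of them,
which is also what a count of constants predicts.
Using two families of circles on a cyclide, we construct smooth surfaces
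with $d^2/2$ twistor lines for every even $d\ge4$, and with at least
$(d-1)^2/2$ for every odd $d\ge5$.
As a consequence we find the maximal number of twistor lines on a smooth
surface which meets its conjugate in a reduced curve.
It is exactly $d^2/2$ for even $d\ge 4$, and $d^2/2+O(d)$ for odd $d$.
\end{abstract}

\maketitle

\section{Introduction}

The twistor space of the round 4-sphere is $\CP_3$. The fibers of the
projection $\CP_3\to S^4$ are called twistor lines, and they are the lines
preserved by a fixed point free anti-holomorphic involution $\sigma$.
An algebraic surface $S\subset\CP_3$ of degree $d$ can be viewed as a
$d$-valued orthogonal complex structure on $S^4$, and the twistor lines on $S$
lie over the points where this structure is indeterminate.
Their number is a basic conformal invariant of $S$, and one would like to know
how large it can be when $S$ is smooth.

For quadrics the answer is contained in the classification by Salamon and
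Viaclovsky \cite{SV}. Armstrong, Povero and Salamon \cite{APS} proved that the
maximum for cubics is five, and a quartic with eight twistor lines is known
(see \cite{AS} and the account in \cite{AB1}).
In arbitrary degree there are two upper bounds.
If $\sigma(S)\neq S$, all twistor lines on $S$ lie on the curve
$S\cap\sigma(S)$, so there are at most $d^2$ of them (see \cite{AB2}).
Also, twistor lines are mutually disjoint, so Miyaoka's bound $2d(d-2)$ for
skew lines \cite{Mi} applies whenever $d\ge4$.
As for existence, Altavilla and Ballico \cite{AB1} obtained smooth surfaces with
$d^2/6+O(d)$ twistor lines by interpolating general ones, and as far as we know
this is the best lower bound in the literature.
Surfaces of degree $d$ depend on about $d^3/6$ constants and each line imposes
$d+1$ conditions. So the coefficient $1/6$ can be exceeded only if these
conditions are highly dependent.

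The purpose of this article is to find such dependent configurations.
We show that the coefficient can be raised from $1/6$ to $1/2$
(Theorem \ref{thm:ex}), and that in even degree this can be done with surfaces
invariant under $\sigma$ as well.
We then show that $1/2$ is the correct coefficient for smooth surfaces which
are not tangent to their conjugates along any curve. For these surfaces the
maximum is exactly $d^2/2$ in every even degree $d\ge4$
(Theorem \ref{thm:max}).
We have not been able to remove the condition on tangency from the upper bound.
Thus the maximum over all smooth surfaces is not determined here, and for it we
obtain the lower bound and an inequality with a correction term for the
tangency (Proposition \ref{prop:ineq}).

Our surfaces come from a pencil spanned by two reducible members.
With two unions of planes this is a classical way to put $d^2$ lines on a
surface, but a plane contains only one twistor line. We use instead the quadrics
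which contain a circle of twistor lines; these appear in \cite{SV}.
Two such quadrics share two twistor lines when the circles meet twice, and it is
classical that a Darboux cyclide carries pairs of families of circles which
meet in this way (see \cite{PSS}).
The point which needs an argument is that the pencil has a smooth member.
In Section \ref{s:q} we reduce this to a computation of the signature of a
binary quadratic form (Proposition \ref{prop:four}).
The theorems are proved in Section \ref{s:main}, and in Section \ref{s:rem} we
give explicit equations and discuss what is left open.

\section{Quadrics over circles on a cyclide}\label{s:q}

We first fix notation. We identify the quaternions $\HH$ with the algebra of
matrices
$$
\begin{pmatrix}\alpha&-\overline\beta\\ \beta&\overline\alpha\end{pmatrix},
\qquad \alpha,\beta\in\CC,
$$
so that the unit sphere is $\SU(2)$. These are the complex matrices which
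commute with the anti-linear map $J(u_1,u_2)=(-\overline u_2,\overline u_1)$.
Points of $\CP_3$ are written as $(u,v)$ with $u,v\in\CC^2$, and the real
structure is $\sigma(u,v)=(Ju,Jv)$. The {\em twistor lines} are
$$
L_x=\{v=xu\}\quad(x\in\HH)\qquad\text{and}\qquad L_\infty=\{u=0\}.
$$
For a homogeneous polynomial $F$ we put $F^\sigma(u,v)=\overline{F(Ju,Jv)}$.
A surface is called {\em real}\, if it is invariant under $\sigma$.

We denote by a dot the standard inner product on $\RR^3$, and also its complex
bilinear extension to $\CC^3$. Define
$$
\nu(u)=\big(u_1^2+u_2^2,\ i(u_1^2-u_2^2),\ 2iu_1u_2\big)\in\CC^3 .
$$
This vanishes only for $u=0$, and it satisfies
\begin{equation}\label{nu}
\nu(u)\cdot\nu(u)=0,\qquad \nu(Ju)=\overline{\nu(u)},\qquad
\nu(xu)=R_x\,\nu(u)\quad(x\in\SU(2)),
\end{equation}
where $x\mapsto R_x$ is the usual double covering $\SU(2)\to\SO(3)$.
For unit vectors $a,b\in\RR^3$ we consider the quadric
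$$
Q(a,b)=\{a\cdot\nu(u)-b\cdot\nu(v)=0\}\subset\CP_3 .
$$
By \eqref{nu} its equation $F$ satisfies $F^\sigma=F$.
It is smooth, because rotating $a$ and $b$ to $(0,0,1)$ turns the equation into
$u_1u_2=v_1v_2$. It contains $L_x$ for every $x$ on the great circle
$\{x\in\SU(2)\mid R_xa=b\}$.

\begin{lemma}\label{lem:two}
Let $a,b,a',b'\in\RR^3$ be unit vectors with $a'\ne\pm a$ and
$a\cdot a'=b\cdot b'$. Then $Q(a,b)\cap Q(a',b')$ consists of four distinct
lines, and exactly two of them are twistor lines.
\end{lemma}

\begin{proof}
By assumption there is $R\in\SO(3)$ with $Ra=b$ and $Ra'=b'$.
Choose $y,z\in\SU(2)$ such that $R_y$ maps $\RR^2\times\{0\}$ onto the plane
spanned by $a$ and $a'$, and such that $R_z=RR_y$.
The substitution $(u,v)\mapsto(yu,zv)$ permutes the twistor lines, and by
\eqref{nu} it turns the two equations into
$$
c\cdot\big(\nu(u)-\nu(v)\big)=0,\qquad c=R_y\inv a,\ \ R_y\inv a' .
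$$
These two vectors $c$ span $\RR^2\times\{0\}$, so the equations are equivalent to
$u_1^2=v_1^2$ and $u_2^2=v_2^2$.
They define the four lines $v=\mathrm{diag}(\pm1,\pm1)\,u$.
Such a diagonal matrix belongs to $\HH$ exactly when the two signs agree.
\end{proof}

Next we give two families of quadrics such that the lemma applies to every pair
taken from different families.
From now on we fix a positive definite real symmetric $3\times3$ matrix $M$
which has eigenvalues on both sides of $1$, and none equal to $1$.
Then the symmetric matrices
$$
N=M^2-I\qquad\text{and}\qquad N'=I-M^{-2}
$$
are invertible and indefinite, and they have the same signature.
Hence the sets
$$
\Gamma=\{a\in S^2\mid a\cdot Na=0\}\qquad\text{and}\qquad
\Gamma'=\{a'\in S^2\mid a'\cdot N'a'=0\}
$$
are infinite. For $a\in\Gamma$ and $a'\in\Gamma'$ the vectors $Ma$ and
$M\inv a'$ have length one, and we put
$$
Q_a=Q(a,Ma),\qquad Q'_{a'}=Q(a',M\inv a').
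$$

\begin{lemma}\label{lem:pair}
For any $a\in\Gamma$ and $a'\in\Gamma'$, the intersection $Q_a\cap Q'_{a'}$
consists of four distinct lines, and exactly two of them are twistor lines.
\end{lemma}

\begin{proof}
As $M$ is symmetric we have $Ma\cdot M\inv a'=a\cdot a'$.
Suppose $a'=\pm a$. Then $Ma$ and $M\inv a$ are unit vectors with inner product
one, so they coincide. This gives $Na=0$, which is impossible.
So Lemma \ref{lem:two} applies.
\end{proof}

\begin{remark}{\em
The following picture explains the choice of the two families, although the
proofs do not use it. The circles of all $Q_a$ and $Q'_{a'}$ lie on the surface
$$
\{x\in\SU(2)\mid \det(R_x-M)=0\}.
$$
On $\SO(3)$ the function $\det(R-M)$ is affine in the entries of $R$, so this
surface is cut out of $S^3$ by a quadratic cone with vertex at the center.
It is thus a Darboux cyclide. For general $M$ its complexification is a Segre
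quartic surface in $\CP_4$ \cite[Section 8.6]{Dol}.
The projection from the center is a double covering of a quadric, and our
circles are the preimages of the lines in the two rulings.
}\end{remark}

Smoothness of our surfaces will be derived from the following property.
Note that it requires no genericity of the chosen vectors.

\begin{proposition}\label{prop:four}
Let $a_1,a_2\in\Gamma$ and $a'_1,a'_2\in\Gamma'$ satisfy $a_1\ne\pm a_2$ and
$a'_1\neq\pm a'_2$. Then
$$
Q_{a_1}\cap Q_{a_2}\cap Q'_{a'_1}\cap Q'_{a'_2}=\emptyset .
$$
\end{proposition}

\begin{proof}
For $(U,V)\in\RR^3\oplus\RR^3$ we put
$$
\xi=U-MV,\qquad \eta=U-M\inv V .
$$
Since $M-M\inv$ is invertible, $(\xi,\eta)$ are linear coordinates on
$\RR^3\oplus\RR^3$. We have
\begin{equation}\label{id}
|V|^2-|U|^2=\xi\cdot N\inv\xi-\eta\cdot (N')\inv\eta .
\end{equation}
Indeed, after diagonalizing $M$ by an orthogonal matrix this is the sum, over the
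eigenvalues $\mu$ of $M$, of the scalar identities
$$
V^2-U^2=\frac{(U-\mu V)^2-(\mu U-V)^2}{\mu^2-1}.
$$
Let $W\subset\RR^3\oplus\RR^3$ be the subspace defined by
\begin{equation}\label{W}
a_1\cdot\xi=a_2\cdot\xi=0,\qquad a'_1\cdot\eta=a'_2\cdot\eta=0 .
\end{equation}
If $n=a_1\times a_2$ and $n'=a'_1\times a'_2$, then $W$ is the 2-plane
$\{(\xi,\eta)=(sn,tn')\mid s,t\in\RR\}$.

We claim that $|V|^2-|U|^2$ takes both signs on $W$.
With respect to the form $N$, the plane spanned by $a_1$ and $a_2$ has two
independent isotropic vectors. It is not totally isotropic, as $N$ is
non-degenerate on $\RR^3$. So it has signature $(1,1)$.
Its $N$-orthogonal complement is spanned by $N\inv n$, on which the form takes
the value $n\cdot N\inv n$. Therefore this number is positive if $N$ has
signature $(2,1)$, and negative if $N$ has signature $(1,2)$.
The same holds for $n'\cdot(N')\inv n'$ and $N'$.
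Since the signatures of $N$ and $N'$ agree, the two numbers are non-zero and of
the same sign. The claim now follows from \eqref{id}.

Suppose that $(u,v)$ is a common point of the four quadrics.
The four equations say precisely that the non-zero vector $(\nu(u),\nu(v))$
satisfies \eqref{W}. Hence its real and imaginary parts
$w_1=(U_1,V_1)$ and $w_2=(U_2,V_2)$ belong to $W$.
From $\nu(u)\cdot\nu(u)=\nu(v)\cdot\nu(v)=0$ we obtain
$$
|U_1|=|U_2|,\quad U_1\cdot U_2=0,\qquad |V_1|=|V_2|,\quad V_1\cdot V_2=0 .
$$
In particular $w_1$ and $w_2$ are orthogonal and of equal non-zero length, so
they form a basis of $W$. But the value of $|V|^2-|U|^2$ at $sw_1+tw_2$ is
$$
(s^2+t^2)\big(|V_1|^2-|U_1|^2\big),
$$
and this does not change sign. This contradicts the claim.
\end{proof}

\section{The number of twistor lines}\label{s:main}

\subsection{Construction of the surfaces}
Let $k\ge2$. We choose mutually non-proportional vectors
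$a_1,\dots,a_k\in\Gamma$, and likewise $a'_1,\dots,a'_k\in\Gamma'$.
We write $Q_i=Q_{a_i}$ and $Q'_j=Q'_{a'_j}$, and put
\begin{equation}\label{AB}
\begin{split}
A&=\prod_{i=1}^k\big(a_i\cdot\nu(u)-Ma_i\cdot\nu(v)\big),\\
B&=\prod_{j=1}^k\big(a'_j\cdot\nu(u)-M\inv a'_j\cdot\nu(v)\big).
\end{split}
\end{equation}
These polynomials have degree $2k$, and $A^\sigma=A$, $B^\sigma=B$.
Let $Z\subset\CP_3$ be the subscheme $\{A=B=0\}$.

\begin{lemma}\label{lem:Z}
The curve $Z$ has the following properties.
\begin{itemize}
\item[(i)] It consists of $4k^2$ distinct lines, exactly $2k^2$ of which are
twistor lines.
\item[(ii)] The differentials $dA$ and $dB$ are linearly independent on $Z$
outside a finite subset $\Sigma$.
\item[(iii)] They do not vanish simultaneously at any point of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
As a set $Z$ is the union of the $k^2$ curves $Q_i\cap Q'_j$.
By Lemma \ref{lem:pair}, for (i) it suffices to see that no line belongs to two
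of them. Such a line would lie on two quadrics of one family and on a quadric of
the other, say on $Q_i$, $Q_{i'}$ and $Q'_j$ with $i\ne i'$.
Take any $j'\ne j$. The line meets the surface $Q'_{j'}$, and this contradicts
Proposition \ref{prop:four}. The other case is symmetric.

The complete intersection $Z$ has degree $4k^2$. So by (i) each of its
components has multiplicity one, which gives (ii).

Since every $Q_i$ is smooth, $dA$ vanishes at a point of $Z$ only if the point
lies on two of the $Q_i$. The same holds for $dB$ and the $Q'_j$.
Thus (iii) also follows from Proposition \ref{prop:four}.
\end{proof}

We give a name to the condition on tangency mentioned in the introduction.

\begin{definition}{\em
A smooth surface $S\subset\CP_3$ is {\em generically transverse to its
conjugate} if $\sigma(S)\ne S$ and the divisor $\sigma(S)|_S$ is reduced.
Equivalently, $S$ and $\sigma(S)$ are tangent at only finitely many points.
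}\end{definition}

We can now prove the existence theorem.

\begin{theorem}\label{thm:ex}
Let $d\ge4$ and $k=\lfloor d/2\rfloor$.
\begin{itemize}
\item[(i)] There is a smooth surface of degree $d$ in $\CP_3$ which contains at
least $2k^2$ twistor lines and is generically transverse to its conjugate.
\item[(ii)] If $d$ is even, there is also a smooth real surface of degree $d$
which contains at least $2k^2=d^2/2$ twistor lines.
\end{itemize}
\end{theorem}

\begin{proof}
Let $E$ be the complex vector space of polynomials
$$
F=PA+P'B,
$$
where $P$ and $P'$ are homogeneous of degree $d-2k\in\{0,1\}$.
The base locus of this linear system is $Z$. So by Lemma \ref{lem:Z} (i) every
member contains at least $2k^2$ twistor lines.

First we show that a general member is smooth. Away from $Z$ this is Bertini's
theorem. Along $Z$ we have
\begin{equation}\label{dF}
dF=P\,dA+P'\,dB .
\end{equation}
By Lemma \ref{lem:Z} (ii), this vanishes at $p\in Z\setminus\Sigma$ only if
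$P(p)=P'(p)=0$. If $d$ is even, this never happens for $F\ne0$.
If $d$ is odd, it does not happen for general $F$, because a general line
$\{P=P'=0\}$ misses the curve $Z$.
At each of the finitely many points of $\Sigma$, the vanishing of \eqref{dF} is
a non-trivial linear condition on $(P,P')$ by Lemma \ref{lem:Z} (iii).
Hence a general member is smooth.

If $d$ is even, this says that $\{A=\lambda B\}$ is smooth for all but finitely
many $\lambda\in\CC$. Choosing $\lambda\in\RR$ we obtain (ii).

Next, two general members $F_1=P_1A+P'_1B$ and $F_2=P_2A+P'_2B$ intersect
transversally away from $Z$, again by Bertini's theorem. Along $Z$ we have
$$
dF_1\wedge dF_2=(P_1P'_2-P'_1P_2)\,dA\wedge dB ,
$$
and for a general choice this does not vanish identically on any component of
$Z$. Thus there is a non-empty Zariski open subset $\Omega\subset E\oplus E$
such that for $(F_1,F_2)\in\Omega$ the surface $\{F_1=0\}$ is smooth and $F_2$
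cuts out a reduced divisor on it.

The map $F\mapsto F^\sigma$ is an anti-linear bijection of $E$.
Therefore its graph $G$ is a real subspace of $E\oplus E$ with
$G\oplus iG=E\oplus E$, and in particular $G$ is Zariski dense.
So there is $F\in E$ with $(F,F^\sigma)\in\Omega$.
Since $F^\sigma$ is the equation of the conjugate of $\{F=0\}$, this proves (i).
\end{proof}

\subsection{An upper bound}
The twistor lines occupy one half of the curve $Z$. We next show that disjoint
lines cannot occupy more than this, unless the residual curve has multiple
components.

\begin{proposition}\label{prop:ineq}
Let $S\subset\CP_3$ be a smooth surface of degree $d\ge3$ with $\sigma(S)\ne S$,
and let $L_1,\dots,L_n$ be the twistor lines on $S$. Write
$$
\sigma(S)|_S=L_1+\dots+L_n+D,\qquad D=\sum_C m_C\,C,
$$
where the $C$ are distinct irreducible curves and $m_C\ge1$, and put
$\tau=\sum_C m_C(m_C-1)\deg C$. Then
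\begin{equation}\label{ineq}
n\le\frac{d^2}2+\frac{d-2}{4(d-1)}\,\tau .
\end{equation}
If equality holds, the components of $D$ are mutually disjoint lines.
\end{proposition}

\begin{proof}
Each $L_i$ is invariant under $\sigma$, so it lies on $\sigma(S)$. Hence $n$ is
finite and $D$ is an effective divisor of degree $d^2-n$.
(Some $L_i$ may appear in $D$.)
Let $H$ be the hyperplane class of $S$ and $Y=L_1+\dots+L_n$, so that
$K_S=(d-4)H$ and $Y+D\sim dH$.
The lines $L_i$ are disjoint, and $L_i^2=2-d$ by adjunction. Therefore
$D\cdot L_i=d-L_i^2=2d-2$, and we obtain
\begin{equation}\label{DY}
(2d-2)\,n=D\cdot Y=d\deg D-D^2 .
\end{equation}
For any irreducible curve $C\subset S$, adjunction gives
\begin{equation}\label{adj}
-C^2=(d-4)\deg C+2-2p_a(C)\le(d-2)\deg C,
\end{equation}
with equality only if $C$ is a line. Distinct irreducible curves have
non-negative intersection number. Hence
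\begin{equation}\label{D2}
-D^2\le\sum_C m_C^2\,(-C^2)\le(d-2)\sum_C m_C^2\deg C=(d-2)(\deg D+\tau).
\end{equation}
Substituting this into \eqref{DY} we get
$$
(2d-2)\,n\le(2d-2)(d^2-n)+(d-2)\,\tau,
$$
which is \eqref{ineq}. If equality holds, both inequalities in \eqref{D2} are
equalities. The first then says that the components of $D$ are disjoint, and the
second that they are lines.
\end{proof}

Putting the two results together, we arrive at the following.

\begin{theorem}\label{thm:max}
For $d\ge4$, let $t(d)$ be the maximal number of twistor lines on a smooth
surface of degree $d$ in $\CP_3$ which is generically transverse to its
conjugate. Then
$$
t(d)=\frac{d^2}2\quad\text{if $d$ is even},\qquad
\frac{(d-1)^2}2\le t(d)\le\frac{d^2-1}2\quad\text{if $d$ is odd}.
$$
If $d$ is even and $S$ attains the maximum, then $S\cap\sigma(S)$ is the union
of the twistor lines on $S$ and of $d^2/2$ further mutually disjoint lines, and
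every line of either set meets exactly $2d-2$ lines of the other.
\end{theorem}

\begin{proof}
The lower bounds are Theorem \ref{thm:ex} (i).
If $\sigma(S)|_S$ is reduced then $\tau=0$, so the upper bounds follow from
\eqref{ineq}. In the case $n=d^2/2$, Proposition \ref{prop:ineq} shows that $D$
consists of $d^2/2$ disjoint lines, and by reducedness none of them is among the
$L_i$. We have seen that $D\cdot L_i=2d-2$. For a component $C$ of $D$ we have
in the same way $Y\cdot C=d-C^2=2d-2$.
\end{proof}

\section{An example and concluding remarks}\label{s:rem}

\subsection{Explicit equations}
Take $M=\mathrm{diag}(2,2,1/2)$. Then the elements of $\Gamma$ are proportional
to $(\cos\theta,\sin\theta,2)$, and those of $\Gamma'$ to
$(2\cos\theta,2\sin\theta,1)$. Letting $\zeta=e^{i\theta}$ run over the $k$-th
roots of unity, the polynomials \eqref{AB} become, up to positive constants,
\begin{align*}
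A&=\prod_{\zeta^k=1}\Big(\zeta(u_1^2-2v_1^2)+\zeta\inv(u_2^2-2v_2^2)
+2i(2u_1u_2-v_1v_2)\Big),\\
B&=\prod_{\zeta^k=1}\Big(\zeta(2u_1^2-v_1^2)+\zeta\inv(2u_2^2-v_2^2)
+2i(u_1u_2-2v_1v_2)\Big).
\end{align*}
The coefficients are algebraic numbers, and hence so are the finitely many
$\lambda$ for which $S_\lambda=\{A=\lambda B\}$ is singular.
Thus $S_\lambda$ is a smooth surface of degree $d=2k$ for every transcendental
$\lambda$. If $\lambda\in\RR$, it is real and has at least $d^2/2$ twistor
lines. If $\lambda\notin\RR$, then $S_\lambda\cap\sigma(S_\lambda)=Z$, and it has
exactly $d^2/2$ twistor lines. For $d=6,8,10$ these numbers are $18$, $32$ and
$50$.

\subsection{Concluding remarks}
Let $T(d)$ be the maximal number of twistor lines on an arbitrary smooth
surface of degree $d\ge4$. Theorem \ref{thm:ex} and Miyaoka's bound give
$$
2\lfloor d/2\rfloor^2\le T(d)\le 2d(d-2),
$$
and for surfaces which are not real the right side can be replaced by $d^2$.
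We do not know whether $T(d)/d^2$ tends to $1/2$.
By Proposition \ref{prop:ineq}, a smooth surface with more than
$(1/2+\varepsilon)d^2$ twistor lines is either real, or is tangent to its
conjugate so strongly that $\tau>4\varepsilon d^2$.

The term $\tau$ cannot simply be deleted from \eqref{ineq}, as the cubics with
five twistor lines in \cite{APS} show.
Moreover, the proof of \eqref{ineq} uses only that the lines are disjoint and lie
on a second surface of degree $d$, whereas Rams \cite{Ra} found smooth surfaces
with $d(d-2)+2$ disjoint lines.
So a proof of $T(d)=d^2/2+o(d^2)$ would have to use more about twistor lines
than their disjointness.

\end{document}
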